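\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[The exact gap condition]{The exact gap condition for
nowhere-differentiability and cases of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nowhere-differentiability, gap series, partial colouring,
Riemann function, exponential sums}

\begin{document}

\begin{abstract}
A series $\sum a_j\exp(\I b_jt)$ is shown to be nowhere differentiable
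unless the sum of $|a_j|^2$ over the frequencies with gaps at least $R$ is
$o(R^{-2})$. For decreasing amplitudes and increasing gaps this is exact: in
the remaining case, suitable phases produce a point of differentiability.
The borderline growth of the frequencies is therefore $j^{3/2}$. For
$\sum j^{-p}\exp(\I tj^q)$, $q>1$, nowhere-differentiability is obtained for
$1<p\le\max(q-\frac12,\frac32)$, and this range is optimal if and only if
$q$ or $q/(q-1)$ is an integer.
\end{abstract}
\maketitle

\section{Introduction}

Two series are linked to the nineteenth century search for continuous
functions without derivatives: K.~Weierstrass's $\sum a^{-j}\cos(b^jt)$ and
B.~Riemann's $\sum j^{-2}\sin(j^2t)$. G.~H.~Hardy \cite{Har16} showed in
1916 that the first has no finite derivative anywhere when $b\ge a>1$,
whereas J.~Gerver \cite{Ger70} found in 1970 that the second is
differentiable at $t=\pi$.

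Both are real or imaginary parts of functions of the form
\begin{equation}\label{f-eq}
 f(t)=\sum_{j=0}^\infty a_je^{\I b_jt},\qquad
 \sum_{j=0}^\infty|a_j|<\infty,\qquad 0<b_0<b_1<\dots\to\infty ,
\end{equation}
with $a_j\in\C$. What separates them is the size of the amplitudes relative
to the gaps
\[
 \Delta b_j=\min(b_j-b_{j-1},\,b_{j+1}-b_j),\qquad b_{-1}=0 .
\]
J.~Johnsen \cite[Thm.~3.1]{Joh10} gave the following criterion.

\begin{thm}[Johnsen 2010]\label{J-thm}
If $a_j\Delta b_j\not\to0$, none of $f$, $\re f$, $\im f$ has a point of
differentiability. If $a_j\Delta b_j$ is unbounded, none of them is Lipschitz
continuous at any point.
\end{thm}

Here the amplitudes are tested one at a time. This is wasteful when many
frequencies have gaps of the same size, as in
\begin{equation}\label{fpq-eq}
 f_{p,q}(t)=\sum_{j=1}^\infty j^{-p}e^{\I tj^q},\qquad p>1,\quad q>1 .
\end{equation}
Theorem~\ref{J-thm} applies to $f_{p,q}$ for $p\le q-1$. This range goes back
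to W.~Luther \cite{Lut86}, and for general real $q$ it seems not to have been
enlarged since; cf.\ the account in \cite{BNS14}.

The purpose of this paper is to find the exact condition. It involves the
square sums
\begin{equation}\label{S-eq}
 S(R)=\Big(\sum_{\Delta b_j\ge R}|a_j|^2\Big)^{1/2},\qquad R>0 .
\end{equation}
Exactness holds when the amplitudes decrease and the gaps increase, and even
when they only do so up to a constant $D\ge1$:
\begin{equation}\label{mon-cnd}
 0<|a_k|\le D|a_j|,\qquad b_j-b_{j-1}\le D(b_k-b_{k-1})
 \qquad\text{for } 0\le j\le k .
\end{equation}
Below, H\"older continuity of order $\alpha\in\,]0,1]$ at $t_0$ means that
$f(t_0+h)-f(t_0)=O(|h|^\alpha)$.

\begin{thm}\label{main-thm}
Let $f$ be as in \eqref{f-eq} and let $0<\alpha\le1$.
\begin{itemize}
\item[(i)] If $RS(R)\not\to0$ for $R\to\infty$, then $f$, $\re f$ and
$\im f$ are nowhere differentiable. If $R^\alpha S(R)$ is unbounded, none of
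them is H\"older continuous of order $\alpha$ at any point.
\item[(ii)] Suppose \eqref{mon-cnd} holds. If $RS(R)\to0$, there are
$\tilde a_j\in\C$ with $|\tilde a_j|=|a_j|$ for which
$\sum\tilde a_je^{\I b_jt}$ is differentiable at $t=0$. If $R^\alpha S(R)$ is
bounded, there are such $\tilde a_j$ for which the sum is H\"older continuous
of order $\alpha$ at $t=0$.
\end{itemize}
In particular, under \eqref{mon-cnd} the series is nowhere differentiable for
every choice of the phases $\arg a_j$ if and only if
\begin{equation}\label{exact-cnd}
 (\Delta b_k)^2\sum_{j\ge k}|a_j|^2\not\to0\quad\text{for } k\to\infty .
\end{equation}
\end{thm}

Part (i) contains Theorem~\ref{J-thm}, since $S(\Delta b_j)\ge|a_j|$ and
$a_j\to0$. Its proof is short. Most of the work lies in (ii), which shows
that under \eqref{mon-cnd} no further improvement is possible in terms of
the $|a_j|$ and $b_j$. Neither half of \eqref{mon-cnd} can be omitted there.
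In fact, without \eqref{mon-cnd} the answer may change when $(|a_j|)$ is
replaced by an asymptotically equal sequence; cf.\ Example~\ref{pair-exmp}.

For $f_{p,q}$, condition \eqref{exact-cnd} means that $p\le q-\frac12$. By
using the actual phases, this is extended in Theorem~\ref{pq-thm} to
\[
 p\le\max(q-\tfrac12,\tfrac32).
\]
The bound is optimal when $q$ or $q/(q-1)$ is an integer. For every other $q$
nowhere-differentiability is shown to persist strictly beyond it, although
the precise threshold is then left open.

Part (i) is proved in Section~\ref{mean-sect}. Section~\ref{sign-sect}
contains a result on the choice of signs, from which (ii) is derived in
Section~\ref{phase-sect}. Polynomial growth is treated in
Section~\ref{poly-sect}, and the origin of the methods is described in
Section~\ref{final-sect}. Throughout, $c$ and $C$ denote positive constants
that may change from line to line.

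\section{Microlocalisation in quadratic mean}\label{mean-sect}

In \cite{Joh10} a single frequency is isolated by a cut-off function of width
$\Delta b_j$. Here a window of fixed width $R$ is moved along the whole
spectrum, and Plancherel's theorem is used to collect the contributions.

Fix $\phi\in C_0^\infty(\,]-\frac12,\frac12[\,)$ with $\phi\ge0$ and
$\phi(0)>0$. For a given $t_0\in\R$, set
\begin{equation}\label{T-eq}
 T_R(\xi)=\sum_{j}a_je^{\I b_jt_0}\phi\Big(\frac{b_j-\xi}{R}\Big),\qquad
 J(R)=\frac1R\int_{R/2}^\infty|T_R(\xi)|^2\,d\xi .
\end{equation}

\begin{prop}\label{J-prop}
Let $u=\re(\zeta f)$ with $\zeta\in\C\setminus\{0\}$. If $u$ is H\"older
continuous of order $\alpha$ at $t_0$, then $J(R)=O(R^{-2\alpha})$ for
$R\to\infty$. If $u$ is differentiable at $t_0$, then $J(R)=o(R^{-2})$.
\end{prop}

\begin{proof}
Let $\psi$ be the Schwartz function with
$\int\psi(s)e^{\I\tau s}\,ds=\phi(\tau)$, so that
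\[
 \int_\R e^{\I bs}R\psi(Rs)e^{-\I\xi s}\,ds=\phi\Big(\frac{b-\xi}R\Big).
\]
For $\xi\ge R/2$ this vanishes for all $b\le0$, and so does its derivative
with respect to $b$. Set $v(s)=u(t_0+s)-u(t_0)$ in the first case and
$v(s)=u(t_0+s)-u(t_0)-su'(t_0)$ in the second. Termwise integration shows
that the Fourier transform of $v(s)R\psi(Rs)$ equals $\frac\zeta2T_R(\xi)$
for $\xi\ge R/2$. Hence Plancherel's theorem gives
\[
 \tfrac14|\zeta|^2J(R)\le2\pi\int_\R|v(z/R)\psi(z)|^2\,dz .
\]
As $u$ is bounded, $|v(s)|\le C|s|^\alpha$ on $\R$ in the first case. In the
second, $v(s)/s$ is bounded and tends to $0$ for $s\to0$, so dominated
convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}\,(i)]
The intervals $|\xi-b_j|<R/2$ with $\Delta b_j\ge R$ are disjoint and lie in
$]R/2,\infty[$. On such an interval only the $j^{\text{th}}$ term of $T_R$ is
present. Therefore $J(R)\ge S(R)^2\int\phi^2$, and
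Proposition~\ref{J-prop} with $\zeta=1$ and $\zeta=-\I$ gives the claims for
$\re f$ and $\im f$, hence for $f$.
\end{proof}

\section{Balancing by signs}\label{sign-sect}

For the converse, a sum of many terms with comparable gaps must be bounded
pointwise by the $\ell^2$-norm of its amplitudes. Random signs would lose a
logarithm, so discrepancy theory is used instead.

The starting point is the partial colouring theorem of S.~Lovett and R.~Meka
\cite[Thm.~4]{LoMe15}. \emph{Let $y\in[-1,1]^\nu$ and
$v_1,v_2,\ldots\in\R^\nu$, and let $c_i\ge0$ satisfy
$\sum_i\exp(-c_i^2/16)\le\nu/16$. Then some $y'\in[-1,1]^\nu$ has at least
$\nu/2$ coordinates equal to $\pm1$ and fulfils
$|\langle y'-y,v_i\rangle|\le c_i\|v_i\|_2$ for all $i$.} (In \cite{LoMe15}
there are finitely many $v_i$ and the coordinates are arbitrarily close to
$\pm1$; the stated form follows by compactness.) The usual iteration gives a
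weighted variant of J.~Spencer's theorem \cite{Spe85}.

\begin{prop}\label{row-prop}
Let $0<\theta\le\frac12$. Let $(m_{ik})$ have $n$ columns, countably many
rows and entries in $[-1,1]$, and let $\omega_i>0$ with
$\sum\omega_i\le1$. Then there are $\sigma_k=\pm1$ such that
\[
 \Big|\sum_{k=1}^n\sigma_km_{ik}\Big|\le C_\theta\sqrt n\,(n\omega_i)^{-\theta}
 \quad\text{for all } i .
\]
\end{prop}

\begin{proof}
Number the rows so that $\omega_1\ge\omega_2\ge\dots$; then
$i\le1/\omega_i$. Take $K$ so large that
$\int_0^\infty\exp(-K^2x^\theta/16)\,dx\le1/32$. Starting from $0\in\R^n$,
apply the quoted theorem repeatedly to the coordinates that are not yet
$\pm1$. When there are $\nu$ of these, let $v_i$ be the corresponding part of
row $i$, and take $c_i=0$ for $i\le\nu/32$ and $c_i=K(i/\nu)^{\theta/2}$
otherwise. This is admissible by the choice of $K$.

In such a step the $i^{\text{th}}$ sum is unchanged if $\nu\ge32i$, and
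otherwise it changes by at most $Ki^{\theta/2}\nu^{(1-\theta)/2}$. Since
$\nu$ is at least halved each time, the final sum has modulus at most
$Ci^{\theta/2}\min(n,32i)^{(1-\theta)/2}\le C_\theta i^\theta n^{1/2-\theta}$.
\end{proof}

This suffices for terms of equal size. If it is applied separately to the
dyadic blocks of a decreasing sequence, one only obtains the sum of the
$\ell^2$-norms of the blocks. To get the $\ell^2$-norm of the whole sequence,
the weights for each block will be concentrated where the sum of the previous
blocks is close to the permitted bound.

\begin{thm}\label{sign-thm}
Let $0<\theta\le\frac12$ and let $r_1\ge r_2\ge\dots\ge0$ be square summable.
For $k\ge1$ let $g_k(t)=\int e^{\I\xi t}\,d\mu_k(\xi)$, where $\mu_k$ is a
complex measure on $[0,k]$ of total variation at most $r_k$. Then there are
$\sigma_k=\pm1$ such that, for all $t\in\R$ and all integers $l\ge0$,
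\[
 \Big|\sum_{k<2^l}\sigma_kg_k(t)\Big|
 \le C_\theta\Big(\sum_{k=1}^\infty r_k^2\Big)^{1/2}(1+t^2)^\theta .
\]
\end{thm}

\begin{proof}
All constants depend only on $\theta$. The numbers $s_l=2^{l/2}r_{2^l}$
satisfy $\sum_{l\ge0}s_l^2\le2\sum r_k^2$. By homogeneity it is enough to
obtain the bound $W(t)=(1+t^2)^\theta$ when $\sum s_l^2\le\eta^2$, for a
small $\eta>0$ fixed below. Set $\gamma=1+1/\theta$ and
\[
 F_l=\frac1W\sum_{k<2^l}\sigma_kg_k,\qquad
 \Phi(F)=\int_\R(1-|F(t)|^2)^{-\gamma}\frac{dt}{1+t^2}.
\]
The signs are chosen block by block so that
\begin{equation}\label{ind-eq}
 |F_l|<1,\qquad|F_l'|\le2^l,\qquad
 \Phi(F_l)\le\pi\prod_{i<l}(1+C_2s_i^2).
\end{equation}
Here $C_2$ will not depend on $\eta$, and $\eta$ is taken so small that
$\exp(C_2\eta^2)\le2$; thus $\Phi(F_l)\le2\pi$. Clearly $F_0=0$ satisfies
\eqref{ind-eq}. Suppose $F_l$ does, and that $r_{2^l}>0$, as otherwise there
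is nothing to choose.

Put $\Lambda=2^{l+1}$ and $d=1-|F_l|^2$, so that $0<d\le1$ and
$|d'|\le\Lambda$. Divide $\R$ into intervals $I=[t_I,t_I+1/\Lambda]$ and let
\[
 \omega_I=\frac1{2\pi}\int_Id(s)^{-\gamma}\frac{ds}{1+s^2},\qquad
 \text{whence}\quad\sum_I\omega_I\le1 .
\]
Each $t\in I$ is an end point of a subinterval of $I$ of length
$d(t)/(2\Lambda)$. On this, $d(s)\le2d(t)$ and $1+s^2\le2(1+t^2)$. Hence
$\Lambda\omega_I\ge c\,d(t)^{1-\gamma}(1+t^2)^{-1}$, that is,
\begin{equation}\label{omega-eq}
 (\Lambda\omega_I)^{-\theta}\le C\,d(t)W(t)\quad\text{for } t\in I .
\end{equation}

Now apply Proposition~\ref{row-prop} with columns indexed by
$2^l\le k<2^{l+1}$. For each $I$ and $n\ge0$, take as rows the real and
imaginary parts of $g_k^{(n)}(t_I)/(r_{2^l}\Lambda^n)$, both with weight
$2^{-n-2}\omega_I$. The resulting block sum $G=\sum\sigma_kg_k$ satisfies
\[
 |G^{(n)}(t_I)|\le Cs_l(2\Lambda)^n(\Lambda\omega_I)^{-\theta}.
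\]
Since $G$ is entire, its Taylor series at $t_I$ and \eqref{omega-eq} give
$|G|+|G'|/\Lambda\le Cs_l\,d\,W$ on $\R$. As $|W'|\le W$, the function
$H=G/W$ fulfils
\[
 |H|\le C_1s_l\,d,\qquad|H'|\le C_1s_l\Lambda .
\]

Require $C_1\eta\le1/8$. Then $|F_l'\pm H'|\le2^{l+1}$, and for
$-1\le y\le1$ one has $1-|F_l+yH|^2\ge d-3|H|\ge d/2$. Consequently
\[
 \big|\partial_y^2(1-|F_l+yH|^2)^{-\gamma}\big|
 \le C|H|^2d^{-\gamma-2}\le C_2s_l^2d^{-\gamma}.
\]
In Taylor's formula for $y=1$ and $y=-1$ the linear terms cancel, so
\[
 \tfrac12\big(\Phi(F_l+H)+\Phi(F_l-H)\big)\le(1+C_2s_l^2)\Phi(F_l).
\]
After reversing all signs in the block if necessary, $F_{l+1}$ therefore
satisfies \eqref{ind-eq}.
\end{proof}

\begin{rem}\label{Salem-rem}
As a by-product, every decreasing $(r_k)\in\ell^2$ admits signs for which
$\sum\pm r_ke^{\I kt}$ is the Fourier series of a continuous function.
Indeed, take powers of two $k_1<k_2<\dots$ such that the $\ell^2$-norms of
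$(\min(r_k,r_{k_n}))_k$ are summable over $n$, and apply the theorem on
$[-\pi,\pi]$ to the terms with $k_n\le k<k_{n+1}$. R.~Salem obtained such a
result with general phases, under a further regularity condition on $(r_k)$;
cf.\ \cite[Ch.~V]{Zyg59}.
\end{rem}

\section{Construction of the phases}\label{phase-sect}

The plan is to collect the terms in short sums that vanish to second order at
$t=0$, and to give these signs by means of Theorem~\ref{sign-thm}. The short
sums are made using an elementary fact about polygons: finitely many positive
numbers, none of which exceeds the sum of the others, are the moduli of
complex numbers with sum $0$.

\begin{prop}\label{close-prop}
For each $M\ge1$ there is an integer $n_0$ with the following property. Let
$w_1,\dots,w_{n_0}>0$ and $\beta_1<\dots<\beta_{n_0}$. Suppose the ratio of
any two $w_j$, and of any two differences $\beta_{j+1}-\beta_j$, is at most
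$M$. Then there are $z_j\in\C$ with
\[
 |z_j|=w_j,\qquad\sum z_j=0,\qquad\sum z_j\beta_j=0 .
\]
\end{prop}

\begin{proof}
By scaling, the $w_j$ and the differences may be assumed to lie in $[1,M]$.
Take integers $m\ge2M+2$ and $m'\ge8m^2M^2+1$, let $n_0=mm'$, and divide the
indices into $m'$ pieces of $m$ consecutive ones.

Consider one piece, numbered $1,\dots,m$. The polygon fact applies to the
$m-1$ numbers $(w_1^2+w_2^2)^{1/2},w_3,\dots,w_m$, as they lie in $[1,2M]$.
It gives $z_j$ with $|z_j|=w_j$ and sum $0$, and with $z_1$ perpendicular to
$z_2$. Reflection of $z_1$ and $z_2$ in the line $\R(z_1+z_2)$ preserves their
sum, but moves $z_2$ the distance $2(w_1^{-2}+w_2^{-2})^{-1/2}\ge\sqrt2$. So
the moment $\sum z_j\beta_j$ of the piece moves at least $\sqrt2$, and for one
of the two configurations
\[
 \tfrac12\le\Big|\sum_{j=1}^mz_j\beta_j\Big|
 =\Big|\sum_{j=1}^mz_j(\beta_j-\beta_1)\Big|\le m^2M^2 .
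\]
By the polygon fact again, the $m'$ pieces can be rotated so that their
moments add up to $0$.
\end{proof}

Where the amplitudes or the gaps change rapidly, there are too few comparable
terms for this to work. The terms left over are handled in Step~2 below,
mostly by borrowing part of the amplitudes at lower frequencies.

\begin{proof}[Proof of Theorem~\ref{main-thm}\,(ii)]
Write $\rho_j$ for the given moduli and $a_j$ for the numbers to be
constructed. The two claims are proved together, with $\alpha=1$ in the case
of differentiability.

\emph{Step 1: preparations.} The sequences $r_j=\sup_{k\ge j}\rho_k$ and
$\delta_j=\max_{k\le j}(b_k-b_{k-1})$ are monotone, and by \eqref{mon-cnd}
\[
 r_j/D\le\rho_j\le r_j,\qquad
 \delta_j/D\le\Delta b_j\le b_j-b_{j-1}\le\delta_j .
\]
Set $\eps_k=\delta_k^\alpha(\sum_{j\ge k}r_j^2)^{1/2}$. Then
$\eps_k\le D^2(\delta_k/D)^\alpha S(\delta_k/D)$. Conversely,
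$R^\alpha S(R)\le\eps_k$ for the least $k$ with $\delta_k\ge R$, while
$S(R)=0$ if there is no such $k$. Also, $\eps_k\to0$ whenever $(\delta_k)$ is
bounded. Thus $\eps_k$ is bounded, or tends to $0$, precisely when
$R^\alpha S(R)$ does so. This shows that \eqref{exact-cnd} is equivalent to
$RS(R)\not\to0$, so the last statement of the theorem follows from (i) and
(ii).

Let $n_0$ be given by Proposition~\ref{close-prop} for $M=8D$. Fix an integer
$K\ge4D$, and $\eta>0$ such that
\begin{equation}\label{eta-eq}
 4n_0(1+2Kn_0)\eta\le\tfrac12,\qquad(K+2)n_0\eta\le\tfrac12 .
\end{equation}
Multiplying all $\rho_j$ by a constant, one may assume
$\eps_k\le\eta^{2\alpha}$ for all $k$. The numbers
$L_j=(\delta_jr_j^{-1/\alpha})^{1/2}$ increase to $\infty$, and since
$r_j\delta_j^\alpha\le\eps_j$,
\begin{equation}\label{L-eq}
 \delta_j\le\eta L_j,\qquad r_jL_j^\alpha\le\eps_j^{1/2}.
\end{equation}

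For $n\in\Z$, the indices with $2^n\le L_j<2^{n+1}$ form a finite interval, on
which $r_j$ and $\delta_j$ vary at most by a factor $4$. Divide it into
\emph{cells} of $n_0$ consecutive indices and a remainder of fewer than $n_0$
indices. Let $E$ be the union of the remainders. Then each dyadic interval
contains $L_j$ for at most $n_0$ indices $j\in E$, and therefore
\begin{equation}\label{E-eq}
 \sum_{i\in E,\ i\le j}\delta_i\le\eta\sum_{i\in E,\ i\le j}L_i\le4n_0\eta L_j .
\end{equation}

Estimates will be summed by means of $\kappa(x)=\min(x,x^{-\alpha/2})$, for
which
\[
 \min(x^2,1)\le\min(x^2,x^{\alpha/2})\le x^\alpha\kappa(x),\qquad x>0 .
\]
If a sequence $\ell_n>0$ has boundedly many members in each dyadic interval,
then $\sum\kappa(\ell_n|t|)$ is bounded, and each term tends to $0$ with $t$.
So for $t\to0$,
\begin{equation}\label{sum-eq}
 \sum_n\gamma_n\kappa(\ell_n|t|)=
 \begin{cases}O(1)&\text{if $(\gamma_n)$ is bounded,}\\
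 o(1)&\text{if $\gamma_n\to0$, or if the sum is finite.}\end{cases}
\end{equation}
Call a function \emph{negligible} if for $t\to0$ it is $O(|t|^\alpha)$ in the
H\"older case, respectively $o(|t|)$ in the case of differentiability. By
\eqref{L-eq} and \eqref{sum-eq},
\begin{equation}\label{negl-eq}
 \sum_{j\in E}r_j\min(L_j^2t^2,1)\quad\text{is negligible.}
\end{equation}

\emph{Step 2: the indices in $E$.} Let $E_0$ consist of the $j\in E$ with
$b_j\le5L_j$, and let $E_1=E\setminus E_0$.

For $j\in E_0$ take $a_j=\pm\rho_j$, with sign opposite to that of
$\sum_{i\in E_0,\,i<j}a_ib_i$ (either sign if this is $0$). Then each partial
sum of $\sum_{E_0}a_jb_j$ is bounded by the largest modulus of its terms. In
the case of differentiability the terms tend to $0$ by \eqref{L-eq}, and the
series converges, for its partial sums either tend to $0$ or are eventually
monotone. Now
\begin{equation}\label{E0-eq}
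 \sum_{j\in E_0}a_j(e^{\I b_jt}-1)
 =\I t\sum_{j\in E_0,\ L_j|t|\le1}a_jb_j
 +O\Big(\sum_{j\in E_0}r_j\min(L_j^2t^2,1)\Big).
\end{equation}
The first term on the right is $O(|t|^\alpha)$, because
$\rho_jb_j\le CL_j^{1-\alpha}$. In view of \eqref{negl-eq},
$\sum_{E_0}a_je^{\I b_jt}$ has the required regularity at $0$ in both cases.

For $j\in E_1$ take $a_j=\rho_j$. Proceeding in increasing order, assign to
each $j\in E_1$ a total of $2K$ cells not assigned before: $K$ with
frequencies in $]b_j-2L_j,b_j-L_j]$ and $K$ with frequencies in
$]b_j-5L_j,b_j-4L_j]$.

To see that this is possible, say that the index $i$ covers $]b_{i-1},b_i]$.
The two intervals lie in $]0,b_j]$, which is covered by the indices $i\le j$
in $E$ and the cells preceding $j$. A cell assigned to $i$ covers a length at
most $n_0\delta_i$. So by \eqref{E-eq} and \eqref{eta-eq}, the indices
$i\le j$ in $E$ and the cells already assigned cover a total length at most
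$L_j/2$. Each remaining cell preceding $j$ covers an interval of length at
most $n_0\eta L_j$. By \eqref{eta-eq}, at least $K+2$ of these intervals meet
each of the two given ones, and hence at least $K$ are contained in it.

Let $\lambda$ and $\lambda'$ be the mean values of $b_j-b_i$ when $i$ runs
through the first indices of the $K$ near cells, respectively the $K$ distant
cells. Then $\lambda\le\lambda'/2$. For these first indices set, respectively,
\[
 x_i=-\frac{\rho_j\lambda'}{K(\lambda'-\lambda)},\qquad
 x_i=\frac{\rho_j\lambda}{K(\lambda'-\lambda)} .
\]
Then $|x_i|\le2\rho_j/K\le\rho_i/2$. Moreover $\rho_j+\sum x_i=0$ and
$\sum x_i(b_j-b_i)=0$, with summation over these $2K$ indices. Hence
\[
 u_j(t)=\rho_je^{\I b_jt}+\sum x_ie^{\I b_it}
 \quad\text{fulfils}\quad|u_j(t)|\le Cr_j\min(L_j^2t^2,1),
\]
and $\sum_{E_1}u_j$ is negligible by \eqref{negl-eq}. For all other indices
put $x_i=0$.

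\emph{Step 3: the cells.} Let $Q$ be a cell with first index $i$. For
$n\in Q$ the numbers $w_n=(\rho_n^2-x_n^2)^{1/2}$ lie in $[r_n/(2D),r_n]$. So
Proposition~\ref{close-prop} gives $z_n$ with $|z_n|=w_n$ and
$\sum_Qz_n=\sum_Qz_nb_n=0$. After a common rotation, $z_i$ is purely
imaginary. As $x_i$ is real and $x_n=0$ for the other $n\in Q$, the numbers
\[
 a_n=x_n+\sigma_Qz_n,\qquad n\in Q,
\]
have modulus $\rho_n$ for \emph{both} choices of $\sigma_Q=\pm1$. With
$h_Q(t)=\sum_Qz_ne^{\I b_nt}$, absolute convergence gives
\[
 \sum_{j=0}^\infty a_je^{\I b_jt}
 =\sum_{j\in E_0}a_je^{\I b_jt}+\sum_{j\in E_1}u_j(t)+\sum_Q\sigma_Qh_Q(t).
\]
It remains to make the last sum negligible.

\emph{Step 4: the signs.} For $m\in\Z$ let $\mathcal Q_m$ be the set of cells
whose first index $i$ has $2^m\le\delta_i<2^{m+1}$. If
$\mathcal Q_m\ne\emptyset$, let $j_m$ be the least index with
$\delta_{j_m}\ge2^m$. Consider $Q\in\mathcal Q_m$ with first index
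$i=j_m+k-1$. Its frequencies span an interval of length at most $n_02^{m+3}$,
which is contained in $[b_{j_m},b_{j_m}+A2^mk]$ for $A=8n_0$.

Since both moments vanish, $P(\xi)=\sum_Qz_n\max(\xi-b_n,0)$ is supported in
the interval spanned by the frequencies. Thus $\int|P|\le C4^mr_i$, and the
measure $\nu_Q=P''-4^{-m}P$ has total variation at most $Cr_i$. As $P''$ has
mass $z_n$ at $b_n$,
\[
 \int e^{\I\xi t}\,d\nu_Q(\xi)=\big(1+(2^mt)^{-2}\big)h_Q(t),\qquad t\ne0 .
\]
Let $\mu_k$ be the image of $\nu_Q$ under $\xi\mapsto(\xi-b_{j_m})/(A2^m)$,
and let $\mu_k=0$ for the $k$ that do not arise from a cell in
$\mathcal Q_m$. Apply Theorem~\ref{sign-thm} with $\theta=\alpha/4$ and the
decreasing majorants $Cr_{j_m+k-1}$, and let $l\to\infty$. Evaluation at
$A2^mt$ gives signs for which, with $x=2^m|t|$,
\[
 \Big|\sum_{Q\in\mathcal Q_m}\sigma_Qh_Q(t)\Big|
 \le C\Big(\sum_{j\ge j_m}r_j^2\Big)^{1/2}\min(x^2,x^{\alpha/2})
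 \le C\eps_{j_m}|t|^\alpha\kappa(2^m|t|).
\]
Here $C$ is independent of $m$. The relevant $m$ are bounded from below, and
$j_m\to\infty$ if there are infinitely many. So the sum over $m$ is negligible
by \eqref{sum-eq}.
\end{proof}

\begin{exmp}\label{pair-exmp}
Let $b_{2k}=4^k$ and $b_{2k+1}=4^k+1$, so that $S(R)=0$ for $R>1$. The moduli
$|a_{2k}|=|a_{2k+1}|=2^{-k}$ are those of
\[
 (1-e^{\I t})\sum_{k=0}^\infty2^{-k}e^{\I4^kt},
\]
which is differentiable at $0$. Consider instead the asymptotically equal,
decreasing moduli $|a_{2k}|=2^{-k}+4^{-k}$, $|a_{2k+1}|=2^{-k}$. For
$R=4^{k-1}$ large and $|\xi-4^k|<R/2$, only these two terms enter
\eqref{T-eq}, and
\[
 |T_R(\xi)|\ge4^{-k}\phi\big((4^k-\xi)/R\big)-C2^{-k}/R .
\]
Hence $J(R)\ge cR^{-2}$ for these $R$, whatever $t_0$ and the phases are. By
Proposition~\ref{J-prop}, $f$ is now always nowhere differentiable.

So Theorem~\ref{main-thm}\,(ii) is false without the condition on the gaps.
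It is also false without the condition on the amplitudes: inserting the
missing positive integers $n$ as frequencies, with amplitudes of modulus
$e^{-n}$, makes all gaps equal and only adds a $C^\infty$-function.
\end{exmp}

\section{Polynomially growing frequencies}\label{poly-sect}

The slowest examples in \cite[Sect.~4]{Joh10} have almost quadratic growth.
Theorem~\ref{main-thm} identifies the true borderline.

\begin{cor}\label{slow-cor}
Let the gaps of $(b_j)$ satisfy \eqref{mon-cnd}. There is a decreasing,
summable sequence $\rho_j>0$ such that $f$ is nowhere differentiable whenever
$|a_j|=\rho_j$, if and only if $\sup_{j\ge1}j^{-3/2}b_j=\infty$.
\end{cor}

\begin{proof}
With $\delta_k$ as above, $b_k\le(k+1)\delta_k$ and $k\delta_k\le Db_{2k}$,
so the condition means that $\delta_k/\sqrt k$ is unbounded. Every decreasing,
summable sequence has
$k\sum_{j\ge k}\rho_j^2\le k\rho_k\sum_{j\ge k}\rho_j\to0$; hence
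\eqref{exact-cnd} fails if $\delta_k/\sqrt k$ is bounded. Otherwise take
$1\le k_1<k_2<\dots$ with $\delta_{k_n}\ge2^n\sqrt{k_n}$ and set
$\rho_j=\sum_{n:\,2k_n\ge j}(\sqrt{k_n}\,\delta_{k_n})^{-1}$. This sequence is
decreasing and summable, and $\delta_{k_n}^2\sum_{j\ge k_n}\rho_j^2\ge1$.
\end{proof}

\begin{exmp}
For $a>1$, condition \eqref{exact-cnd} gives nowhere-differentiability of
\[
 \sum_{j=2}^\infty\frac{\exp(\I tj^{3/2}\log^aj)}{j\log^aj},
\]
since $\Delta b_k\ge c\sqrt k\log^ak$ and
$\sum_{j\ge k}|a_j|^2\ge c/(k\log^{2a}k)$.
\end{exmp}

For the functions $f_{p,q}$ in \eqref{fpq-eq} one can go further. Let
$q'=q/(q-1)$. The range $1<q<2$ is first reduced to $q>2$ by Poisson summation
and stationary phase, as in van der Corput's $B$-process.

\begin{prop}\label{dual-prop}
Let $1<q<2$ and $p>1$, and set
\begin{equation}\label{pstar-eq}
 p^*=\frac{p-1+q/2}{q-1}=q'-\frac12+\frac{p-3/2}{q-1},\qquad
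 B=(q-1)\Big(\frac{2\pi}q\Big)^{q'} .
\end{equation}
Then $p^*>1$, and for some $c_1\in\C\setminus\{0\}$,
\[
 f_{p,q}(t)-c_1t^{p^*-1/2}\,\overline{f_{p^*,q'}(Bt^{1-q'})}
 \in C^1(\,]0,\infty[\,).
\]
\end{prop}

\begin{proof}
That $p^*>1$ follows from $p>q/2$. Let $t$ vary in a compact subinterval of
$]0,\infty[$. Take $\chi\in C^\infty(\R)$ equal to $0$ for $x\le\frac12$ and
to $1$ for $x\ge1$, and put
\[
 I_m(t)=\int_0^\infty\chi(x)x^{-p}e^{\I(tx^q-2\pi mx)}\,dx,\qquad m\in\Z .
\]
These are the Fourier coefficients of the periodisation of
$\chi(x)x^{-p}e^{\I tx^q}$, which is continuous. They are seen below to be
summable, so $f_{p,q}=\sum_mI_m$.

For $m\ge1$ the phase is stationary at $x_m=(2\pi m/(qt))^{1/(q-1)}$. Fix
$m_0\ge1$ so that $x_m\ge2$ for $m\ge m_0$, and
$w\in C_0^\infty(\,]\frac12,2[\,)$ equal to $1$ near $1$. For $m\ge m_0$ let
$I_m^0$ be the integral with the extra factor $w(x/x_m)$, and let $I_m^0=0$
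for $m<m_0$.

On the support of the integrand of $I_m-I_m^0$ one has
$|qtx^{q-1}-2\pi m|\ge c(|m|+x^{q-1})$. (For $0<m<m_0$ a bounded
$x$-interval must first be removed by a cut-off function; it contributes a
smooth term.) After three integrations by parts, the integrand and its
$t$-derivative are therefore $O(x^{q-p-3}(1+|m|)^{-3})$. So
$\sum_m(I_m-I_m^0)$ converges absolutely in $C^1$.

In $I_m^0$ substitute $x=x_my$ and put $\lambda=tx_m^q$. Then
\[
 I_m^0=x_m^{1-p}e^{-\I(q-1)\lambda}V(\lambda),\qquad
 V(\lambda)=\int w(y)y^{-p}e^{\I\lambda(y^q-qy+q-1)}\,dy .
\]
The last phase has a single critical point $y=1$, which is non-degenerate,
and it vanishes there. Stationary phase \cite[Thm.~7.7.5]{Hor83} gives
$V(\lambda)=c_0\lambda^{-1/2}+V_1(\lambda)$ with $c_0\in\C\setminus\{0\}$ and
$V_1=O(\lambda^{-3/2})$. It also gives $V'=O(\lambda^{-3/2})$, since the
amplitude of $V'$ vanishes at $y=1$; hence $V_1'=O(\lambda^{-3/2})$. Moreover,
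\[
 x_m^{1-p}\lambda^{-1/2}=\Big(\frac q{2\pi}\Big)^{p^*}t^{p^*-1/2}m^{-p^*},
 \qquad(q-1)\lambda=Bt^{1-q'}m^{q'} .
\]
As $\partial_t\lambda=O(\lambda)$, the part of $I_m^0$ containing $V_1$ has
$C^1$-norm $O(m^{-p^*})$, which is summable. The leading parts add up to the
stated function, apart from finitely many smooth terms.
\end{proof}

Two estimates of exponential sums are needed. Let $\varphi$ be real and
smooth on an interval of length at most $X$, where $X\ge1$, with
$0<\lambda\le|\varphi^{(k)}|\le A\lambda$ there. Let $\Sigma$ be the sum of
$e^{\I\varphi(j)}$ over the integers of the interval. For $k=2$, van der
Corput's estimate \cite[Thm.~5.9]{Tit86} is
\begin{equation}\label{vdC-eq}
 |\Sigma|\le C_A(X\lambda^{1/2}+\lambda^{-1/2}).
\end{equation}
For $k\ge3$ and $\eps>0$, D.~R.~Heath-Brown \cite[Thm.~1]{HB17} proved that
\begin{equation}\label{HB-eq}
 |\Sigma|\le C_{A,k,\eps}X^{1+\eps}\Big(\lambda^{\frac1{k(k-1)}}
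 +X^{-\frac1{k(k-1)}}+X^{-\frac2{k(k-1)}}\lambda^{-\frac2{k^2(k-1)}}\Big).
\end{equation}

\begin{thm}\label{pq-thm}
Let $p>1$, $q>1$ and $p_0=\max(q-\frac12,\frac32)$.
\begin{itemize}
\item[(i)] For $p\le p_0$ the functions $f_{p,q}$, $\re f_{p,q}$ and
$\im f_{p,q}$ are nowhere differentiable.
\item[(ii)] If $q$ or $q'$ is an integer, then $f_{p,q}$ has a point of
differentiability for every $p>p_0$.
\item[(iii)] If neither $q$ nor $q'$ is an integer, the conclusion of
\textup{(i)} holds for all
\[
 p<p_0+\frac{\min(1,q-1)}{k^2},\qquad k=\lceil\max(q,q')\rceil .
\]
\end{itemize}
\end{thm}

\begin{proof}
In (i) and (iii) it will be shown that $\re(\zeta f_{p,q})$ is nowhere
differentiable for every $\zeta\ne0$. The point $t_0=0$ is easy: all terms in
\eqref{T-eq} are then non-negative, so $T_R(\xi)\ge cR^{(1-p)/q}$ for
$R\le\xi\le2R$ and large $R$. Since $p\le q+1$ in (i) and (iii), this gives
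$J(R)\ge cR^{-2}$, and Proposition~\ref{J-prop} applies.

Suppose first that $q\ge2$, so that $p_0=q-\frac12$. As
$S(R)\ge cR^{(1/2-p)/(q-1)}$ for large $R$, claim (i) follows from
Theorem~\ref{main-thm} applied to $\zeta f_{p,q}$.

In (ii), $q$ is then an integer. Take
$w\in C_0^\infty(\,]\frac12,2[\,)$ with $\sum_Mw(x/M)=1$ for $x\ge1$, where
$M=1,2,4,\dots$. Since $j^q\equiv j\pmod 2$,
\[
 f_{p,q}(\pi+h)=\sum_MG_M(h),\qquad
 G_M(h)=\sum_jw(j/M)j^{-p}e^{\I(\pi j+hj^q)} .
\]
Poisson summation turns $G_M^{(n)}(h)$ into a sum of integrals with phases
$(1-2m)\pi x+hx^q$, $m\in\Z$. If $q|h|(2M)^{q-1}\le1$, their $x$-derivatives
have modulus at least $1+|m|$, and each integration by parts gains a factor
$C/(M(1+|m|))$. Thus, for every $N$,
\begin{equation}\label{GM-eq}
 |G_M^{(n)}(h)|\le C_NM^{-N}\quad\text{for } n=0,1,2
 \text{ and } q|h|(2M)^{q-1}\le1 .
\end{equation}
For small $h\ne0$, define $M_0$ by $q|h|(2M_0)^{q-1}=1$. By \eqref{GM-eq},
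\[
 \sum_{M\le M_0}|G_M(h)-G_M(0)-hG_M'(0)|
 +\sum_{M>M_0}\big(|G_M(0)|+|G_M'(0)|\big)=O(h^2).
\]
For $M>M_0$, partial summation and \eqref{vdC-eq} with $\lambda=c|h|M^{q-2}$
give $|G_M(h)|\le C|h|^{1/2}M^{q/2-p}$. As $p>q-\frac12>q/2$,
\[
 \sum_{M>M_0}|G_M(h)|\le C|h|^{(p-1/2)/(q-1)}=o(|h|).
\]
So $f_{p,q}$ is differentiable at $\pi$, with derivative $\sum_MG_M'(0)$.

In (iii), $k=\lceil q\rceil\ge3$. Let $t_0\ne0$, choose
$0<\beta<k^{-2}$ with $p\le q-\frac12+\beta$, and put $R=N^{q-1+\beta}$ for
large $N$. Expand the square in
\[
 J(R)\ge\frac1R\int_{N^q}^{2N^q}|T_R(\xi)|^2\,d\xi .
\]
Only indices in $[N/2,2N]$ occur, and the diagonal terms contribute at least
$cN^{1-2p}\ge cR^{-2}$. It suffices to show that the other terms contribute
$o(N^{1-2p})$. With $\varphi_h(x)=(x+h)^q-x^q$ and $\xi=j^q-Ry$, their sum is
\begin{equation}\label{off-eq}
 2\re\sum_{1\le h\le CN^\beta}\int\phi(y)\sum_j
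 \frac{\phi(y+\varphi_h(j)/R)}{j^p(j+h)^p}\,e^{\I t_0\varphi_h(j)}\,dy ,
\end{equation}
where $j$ runs through the interval $N^q\le j^q-Ry\le2N^q$. As $\varphi_h$ is
monotone, the fraction has supremum and total variation $O(N^{-2p})$ with
respect to $j$.

Because $q$ is not an integer, the constant factor in
\[
 \varphi_h^{(k)}(x)=q(q-1)\cdots(q-k)\int_0^h(x+s)^{q-k-1}\,ds
\]
is non-zero. So \eqref{HB-eq} applies to $t_0\varphi_h$ on every subinterval
of $[N/2,2N]$, with $X=2N$ and $\lambda=chN^{q-k-1}$. Here
$cN^{-2}\le\lambda\le CN^{\beta-1}$. Since $\beta\le1/k$ and $2k-4\ge k-1$,
each of the three terms in the parenthesis of \eqref{HB-eq} is
$O(N^{-1/k^2})$. By partial summation, \eqref{off-eq} is
$O(N^{1-2p+\beta+\eps-1/k^2})$, which is $o(N^{1-2p})$ for small $\eps$. This
completes the case $q\ge2$.

Finally let $1<q<2$, so that $p_0=\frac32$ and $q'>2$. By
Proposition~\ref{dual-prop}, $\re(\zeta f_{p,q})$ is differentiable at $t>0$
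if and only if $\re(\overline{\zeta c_1}\,f_{p^*,q'})$ is differentiable at
$Bt^{1-q'}$. By \eqref{pstar-eq}, the hypothesis on $(p,q)$ in each of
(i)--(iii) is equivalent to the same hypothesis on $(p^*,q')$. So the claims
follow from the first part of the proof, negative $t$ being covered by
$f_{p,q}(-t)=\overline{f_{p,q}(t)}$.
\end{proof}

\begin{exmp}
For $q=\frac32$ one has $q'=3$ and $B=32\pi^3/27$. Thus
$\sum j^{-p}\exp(\I tj^{3/2})$ is nowhere differentiable for
$1<p\le\frac32$, while for all $p>\frac32$ it is differentiable at
$t=4\sqrt6\,\pi/9$, where $Bt^{-2}=\pi$. Condition \eqref{exact-cnd} fails for
every $p>1$, so here nowhere-differentiability can be destroyed by changing
the phases.
\end{exmp}

\begin{rem}
The threshold in case (iii) is not determined here. It is at most
$q+\frac12$: for larger $p$ the differentiated series has square summable
amplitudes and gaps at least $1$, so it converges in $L^2$ on bounded
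intervals \cite{Ing36}, and $f_{p,q}$ is differentiable almost everywhere.
One may conjecture that $q+\frac12$ is the true value.
\end{rem}

\section{Final remarks}\label{final-sect}

Bounds for a single amplitude in terms of the neighbouring gaps and the
regularity at one point go back at least to M.~Izumi, S.~Izumi and
J.-P.~Kahane \cite{IIK65}. For non-harmonic series they were developed by
Johnsen \cite{Joh10} and S.~Jaffard \cite{Jaf10}. Recently R.~R.~S.~Cantuba
\cite{Can26} adapted the argument of \cite{Joh10} to sets of zero harmonic
density; his criterion also concerns one amplitude at a time.
Theorem~\ref{main-thm}\,(i) combines the cut-off method of \cite{Joh10} with
the classical near-orthogonality of separated exponentials, cf.\
A.~E.~Ingham \cite{Ing36}. The converse (ii) appears to have no predecessor
beyond the case of Hadamard gaps.

Discrepancy theory was applied to trigonometric polynomials already by
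Spencer \cite{Spe85}, and to rearrangements of Fourier series with decreasing
coefficients by S.~V.~Konyagin \cite{Kon03}. The device of controlling all
derivatives on a grid is taken from the construction of flat Littlewood
polynomials in \cite{BBMST20}. The functional $\Phi$ in
Theorem~\ref{sign-thm} is in the spirit of the barrier method of \cite{BSS12}.

Parts of Theorem~\ref{pq-thm} are known for integer $q$. Luther \cite{Lut86},
building on \cite{Har16}, proved that $\im f_{p,2}$ is nowhere differentiable
for $p\le\frac32$. Gerver \cite{Ger03} expanded $f_{p,3}$ at the rational
multiples of $\pi$ and obtained non-differentiability almost everywhere for
$p\le(\sqrt{97}-1)/4\approx2.21$; the exact range for
nowhere-differentiability is $p\le\frac52$. For general integer $q$, the value
$q-\frac12$ occurs as the threshold at rational points in the work of
F.~Chamizo and A.~Ubis \cite{ChUb07}, so no novelty is claimed for
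Theorem~\ref{pq-thm}\,(ii) for these $q$. The results for non-integer $q$ seem
to be new.

\end{document}
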